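\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sH}{\mathcal{H}}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}

\title{Contracting adjoint classes on threefolds without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of H\"oring's basepoint-free theorem for $(1,1)$-classes
on K\"ahler threefolds. It does not use the K\"ahler minimal model program.
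\end{abstract}

\maketitle

\section{Introduction}

The basepoint-free theorem is about sections of line bundles, but its geometric
conclusion makes sense for any $(1,1)$-class. Call a class $\alpha$ on $X$
\emph{semiample} if $\alpha=\psi^*\alpha_Z$, where $\psi\colon X\to Z$ is a
surjective morphism with connected fibres, $Z$ is a normal compact complex space
and $\alpha_Z$ is a K\"ahler class. Filip and Tosatti made the following conjecture.

\begin{conjecture}\label{conj} \cite[Conj.1.2]{FT18}
On a compact K\"ahler manifold $X$, a nef $(1,1)$-class $\alpha$ is semiample
whenever $\alpha-K_X$ is nef and big.
\end{conjecture}

In this note we give a new proof of the main theorem of \cite{Hor18}:

\begin{theorem}\label{thmmain}
Let $X$ be a smooth compact K\"ahler threefold and $\omega$ a K\"ahler class on $X$.
If $\alpha=K_X+\omega$ is nef, then it is semiample.
\end{theorem}

The case where $\alpha$ is not big is due to Tosatti and Zhang \cite{TZ18}.
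For big classes H\"oring proves the next statement, assuming that $X$ is
$\Q$-factorial and terminal \cite[Thm.1.3]{Hor18}. Terminal threefold singularities
are isolated and klt, so our formulation contains his.

\begin{theorem}\label{thmbig}
Let $X$ be a normal compact K\"ahler threefold with isolated klt singularities, and
let $\alpha=K_X+\omega$ be a nef and big class, with $\omega$ K\"ahler. Then
$\alpha=\psi^*\alpha_Z$, where $\psi\colon X\to Z$ is a bimeromorphic morphism,
$Z$ is a normal compact complex space with isolated rational singularities, and
$\alpha_Z$ is a K\"ahler class on $Z$.
\end{theorem}

The earlier proofs that we know of all go through the minimal model program (MMP).
H\"oring runs an $\alpha$-trivial MMP and then contracts the remaining curves. This
needs the cone and contraction theorems of \cite{HP15,HP16}, as well as existence and
termination of flips. The paper \cite{TZ18} also relies on \cite{HP15}. Das, Hacon and
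Y\'a\~nez extended the result to pairs by means of the log MMP \cite{DH20,DHY23}. Das and
Hacon also reproved the contraction theorem \cite{DH23}, pointing out that the
contraction of a divisor onto a curve in \cite{HP16} seems incomplete. Recently Hacon
and Xie proved Conjecture \ref{conj} in every dimension \cite{HX26}. Their induction
involves generalised pairs, a canonical bundle formula and the MMP with scaling.

We contract the null locus $N$ of $\alpha$ in one step. By Fujiki's blowing-down theorem
it is enough to contract all the infinitesimal neighbourhoods of $N$. This reduction is
also used in \cite{HX26}, which is the closest earlier work. There the neighbourhoods are
treated by adjunction along a chain of multiplier ideals and induction on the dimension.
We replace this by two elementary observations.

\begin{enumerate}[(1)]
\item Away from finitely many fibres of the contraction that we want, $N$ is a smooth
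$\PP^1$-bundle whose normal bundle has degree $-1$ on the fibres. This is a computation
of intersection numbers.
\item The obstructions to extending a function from one neighbourhood of $N$ to the next
are therefore supported on these finitely many fibres. If the function vanishes there,
some power of it is unobstructed.
\end{enumerate}

So we never have to study the special fibres, which contain all the small rays and all the
divisors contracted to points. The model for (2) is Keel's theorem \cite{Kee99}, where in
positive characteristic one extends sections from the null locus by taking powers.

Besides classical analytic geometry and the theory of surfaces, the proof of Theorem
\ref{thmbig} uses the theorem of Collins and Tosatti, Fujiki's theorem and relative
Kawamata--Viehweg vanishing. In Section \ref{secfibre} we also treat non-big classes
without the K\"ahler MMP, so that Theorem \ref{thmmain} does not depend on \cite{TZ18}.
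There we need, like the earlier proof, the projective basepoint-free theorem and two
theorems of Brunella and P\u aun.

\section{Terminology and basic facts}

We refer to \cite{KM98} for singularities and to \cite{DP04,Bou04} for positivity of
classes. A $(1,1)$-class on a reduced compact complex space $X$ is an element of
$H^{1,1}_{\rm BC}(X)=H^1(X,\sH_X)$, where $\sH_X$ is the sheaf of real parts of holomorphic
functions. It is represented by a smooth form with local potentials. Curves and surfaces
are compact and irreducible unless we say otherwise.

Let $\alpha$ be a $(1,1)$-class on a compact K\"ahler space $X$. An analytic subset is
\emph{$\alpha$-trivial} if $\alpha$ pulls back to zero on a desingularisation of each of its
irreducible components. Pull-back by a surjective morphism of compact K\"ahler manifolds is
injective on cohomology. Hence analytic subsets of $\alpha$-trivial sets are
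$\alpha$-trivial, and for a morphism $g\colon X'\to X$ of compact K\"ahler spaces, an analytic
subset $F\subset X'$ is $g^*\alpha$-trivial if and only if $g(F)$ is $\alpha$-trivial.

We use two standard consequences of the Hodge index theorem. If $b$ is a nef class with
$b^2>0$ on a smooth K\"ahler surface, then
\begin{enumerate}
\item[(H1)] $a\cdot b>0$ for every nef class $a\neq0$;
\item[(H2)] there are finitely many $b$-trivial curves, and their intersection matrix is
negative definite.
\end{enumerate}

The null locus $\Null(\alpha)$ of a nef and big class is the union of the subvarieties $V$
of positive dimension with $\alpha^{\dim V}\cdot V=0$. We need the theorem of Collins and
Tosatti in the following well-known form.

\begin{lemma}\label{lemCT}
Let $\alpha$ be a nef and big class on a compact K\"ahler manifold $M$. Then
$N=\Null(\alpha)$ is a proper analytic subset, and there is a projective modification
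$\pi\colon M'\to M$, with $M'$ smooth, which is an isomorphism over $M\setminus N$ and satisfies
$$
\pi^*\alpha=\omega'+cE .
$$
Here $\omega'$ is a K\"ahler class, $c>0$, and $E$ is an effective divisor with support
$\pi^{-1}(N)$.
\end{lemma}

\begin{proof}
By \cite[Thm.1.1]{CT15} the set $N$ is the non-K\"ahler locus of $\alpha$. By
\cite[Thm.3.17(ii)]{Bou04} the class $\alpha$ thus contains a current with analytic
singularities exactly along $N$ which dominates a K\"ahler form $\omega_M$. Let $\pi$
principalise its ideal of singularities. Then $\pi^*(\alpha-\omega_M)-E_1$ is nef for an
effective $\R$-divisor $E_1$ with support $\pi^{-1}(N)$. Moreover $\pi^*\omega_M-E_2$ is
K\"ahler for an effective exceptional $\R$-divisor $E_2$. So $\pi^*\alpha-(E_1+E_2)$ is
K\"ahler, and remains so if we perturb the coefficients of $E_1+E_2$ to make them rational.
\end{proof}

Our contraction will come from the following theorem, in which $A$ and $B$ need not be reduced.

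\begin{theorem}\label{thmfujiki} \cite[Thm.2]{Fuj75}
Let $A$ be an effective divisor on a complex manifold $M'$, and $g\colon A\to B$ a proper
surjective morphism of complex spaces. Suppose that $\sO_A(-A)$ is $g$-ample and that
$R^1g_*\sO_A(-jA)=0$ for all $j>0$. Then $g$ extends to a proper surjective morphism from
$M'$ to a complex space $Z\supset B$ which induces an isomorphism
$M'\setminus A\simeq Z\setminus B$.
\end{theorem}

The remaining lemmas of this section are known to experts; we include their proofs.

\begin{lemma}\label{lemample}
Let $X$ be a compact K\"ahler space and $\alpha=\omega-c\,c_1(L)$, where $\omega$ is a
K\"ahler class, $L$ is a line bundle and $c>0$. Let $A\subset X$ be a closed subspace and
$g\colon A\to B$ a morphism whose fibres are $\alpha$-trivial and of dimension at most two.
Then $L|_A$ is $g$-ample.
\end{lemma}

\begin{proof}
If $V$ is a subvariety of dimension $d>0$ of a fibre, then
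$c^dL^d\cdot V=\omega^d\cdot V>0$. A smooth surface carrying a line bundle of positive square
is projective, so the fibres are Moishezon. The Nakai--Moishezon criterion
\cite[Thm.3.11]{Kol90} shows that $L$ is ample on every fibre, hence $g$-ample
\cite[Prop.1.4]{Nak87}.
\end{proof}

The next argument goes back to \cite[12.1.4]{KM92}, see also \cite[Lemma 3.3]{HP16}.

\begin{lemma}\label{lemdescent}
Let $X$ be a normal compact K\"ahler threefold with klt singularities, and
$\alpha=K_X+\omega$ with $\omega$ K\"ahler. Let $\psi\colon X\to Z$ be a morphism with connected
$\alpha$-trivial fibres onto a normal space of positive dimension. Then
$R^i\psi_*\sO_X=0$ for $i>0$, and $\alpha=\psi^*\alpha_Z$ for a $(1,1)$-class $\alpha_Z$ on $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemample} the class $-K_X$ is $\psi$-ample, so the first claim is relative
Kawamata--Viehweg vanishing \cite[Thm.3.7]{Nak87}. Let $F$ be a fibre. The exponential sequence
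on $X$ now shows that $H^1(F,\Z)=0$ and that $H^2(F,\Z)$ consists of Chern classes of line
bundles. On the projective scheme $F$, a numerically trivial line bundle has torsion Chern class
\cite[Thm.9.6.3]{Kle05}. Hence the classes of curves span $H_2(F,\Q)$, and $\alpha$ vanishes in
$H^2(F,\R)$.

The exact sequence $0\to\R\to\sO_X\to\sH_X\to0$ gives $\psi_*\sH_X=\sH_Z$ and an injection
$R^1\psi_*\sH_X\to R^2\psi_*\R$. So $\alpha$ maps to zero in $H^0(Z,R^1\psi_*\sH_X)$. By the Leray
spectral sequence it comes from $H^1(Z,\sH_Z)$.
\end{proof}

The last lemma is the usual gluing of potentials, compare \cite[Prop.3.3]{DP04} and
\cite[Lemma 2.1]{Hor18}.

\begin{lemma}\label{lemkaehler}
Let $\varphi\colon M\to Z$ be a bimeromorphic morphism from a compact K\"ahler manifold onto a
normal space, and $\alpha_Z$ a $(1,1)$-class such that $\varphi^*\alpha_Z$ is nef and big. Suppose
that $\Null(\varphi^*\alpha_Z)=\varphi^{-1}(B)$, where $B\subset Z$ is analytic, $\dim B\leq1$ and
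$\alpha_Z$ has positive degree on every curve in $B$. Then $\alpha_Z$ is K\"ahler.
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth representative of $\alpha_Z$, and let $W\subset V\subset Z$ be analytic
subsets. Suppose that $\alpha_Z|_W$ is K\"ahler, and that there is a smooth function $v$ on
$V\setminus W$ which tends to $-\infty$ along $W$ and makes $\theta+dd^cv$ K\"ahler. We claim that
$\alpha_Z|_V$ is K\"ahler. Indeed, by \cite[Prop.3.3(i)]{DP04} there is a smooth function $w$ on $V$
such that $\theta+dd^cw$ is K\"ahler on a neighbourhood of $W$. For $m\gg0$ the regularised maximum
of $v$ and $w-m$ equals $w-m$ near $W$, and equals $v$ outside a compact subset of this
neighbourhood. It is therefore a smooth K\"ahler potential on $V$.

First take $V=B$, and for $W$ the finite set of its singular or isolated points. On the
normalisation of each curve in $B$, the class $\alpha_Z$ is the sum of a K\"ahler class and a small
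positive multiple of the preimage of $W$. The Poincar\'e--Lelong formula provides $v$, so
$\alpha_Z|_B$ is K\"ahler.

Now take $V=Z$ and $W=B$. Fibres of $\varphi$ of positive dimension lie in the null locus, so
$\varphi$ is an isomorphism over $Z\setminus B$. We obtain $v$ in the same way from the decomposition
of $\varphi^*\alpha_Z$ given by Lemma \ref{lemCT}.
\end{proof}

\section{Bimeromorphic case}

We start with a classical fact on surfaces, a sharper form of \cite[Lemma 3.1]{Hor18}.

\begin{lemma}\label{lemsurface}
Let $a$ be a nef class on a smooth K\"ahler surface $S$, with $a^2=0$ and $K_S\cdot a<0$. Then $S$
is projective, and $a$ is a positive multiple of the fibre class of a fibration with general
fibre $\PP^1$.
\end{lemma}

\begin{proof}
Since $a$ is nef we have $H^0(S,K_S)=0$, so $S$ is projective and $a$ is an $\R$-divisor class.
Decompose $a\in\overline{\rm NE}(S)$ by the cone theorem for projective surfaces
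\cite[Thm.1.24]{KM98}. As $K_S\cdot a<0$, some $K_S$-negative extremal curve $\Gamma$ occurs, and
$a^2=0$ forces $a\cdot\Gamma=0$. Then $\Gamma^2\leq0$ by the Hodge index theorem. By
\cite[Thm.1.28]{KM98} there are two cases. If $\Gamma$ is the fibre of a ruling, then $a$ is
proportional to $\Gamma$, again by the index theorem. If $\Gamma$ is a $(-1)$-curve, then $a$ is the
pull-back of a class on the blow-down satisfying the same hypotheses, and we use induction on the
Picard number.
\end{proof}

The following proposition is the core of this note.

\begin{proposition}\label{propcontract}
Let $\alpha$ be a nef and big class on a smooth compact K\"ahler threefold $M$, and
$N=\Null(\alpha)$. Suppose that $K_M\cdot\alpha\cdot S<0$ for every surface $S$ that satisfies
$\alpha^2\cdot S=0$ and is not $\alpha$-trivial. Then there is a bimeromorphic morphism
$\varphi\colon M\to Z$ onto a normal compact complex space with isolated singularities such that
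\begin{enumerate}
\item[\rm(a)] the fibres of $\varphi$ are $\alpha$-trivial, and every $\alpha$-trivial curve is
contracted;
\item[\rm(b)] $\varphi(N)$ has dimension at most one, its preimage is $N$, and every curve in
$\varphi(N)$ is the image of a curve in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $N\neq\emptyset$. Fix $\pi\colon M'\to M$ and $\pi^*\alpha=\omega'+cE$ as in
Lemma \ref{lemCT}.

\smallskip
{\em Step 1. Structure of the null locus.}
The one-dimensional components of $N$ are $\alpha$-trivial. A two-dimensional component $S$
satisfies $\alpha^2\cdot S=0$: otherwise a general point of $S$ would lie on an $\alpha$-trivial
curve in $S$, contradicting (H2) on a desingularisation. Let $S_1,\dots,S_r$ be the components of
$N$ that are not $\alpha$-trivial. Choose desingularisations $\nu_i\colon S_i'\to S_i$ that are
isomorphisms over the smooth locus. The classes $a_i=\nu_i^*\alpha$ are nef and non-zero, and
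$a_i^2=0$.

Let $e_j>0$ be the coefficient of $S_j$ in $\pi_*E$, and let $\hat S_i\subset M'$ be the strict
transform of $S_i$. Since $-E$ is $\pi$-nef, the exceptional divisor $E-\pi^*\pi_*E$ is effective by
the negativity lemma \cite[Lemma 3.39]{KM98}. Using (H1) for the last inequality, we get
\begin{equation}\label{eqneg}
\sum_{j=1}^r e_j\,S_j\cdot\alpha\cdot S_i=\pi_*E\cdot\alpha\cdot S_i
\leq E\cdot\pi^*\alpha\cdot\hat S_i=-\frac1c\,\omega'\cdot\pi^*\alpha\cdot\hat S_i<0 .
\end{equation}
The terms with $j\neq i$ are non-negative, so $S_i\cdot\alpha\cdot S_i<0$.

We now use adjunction, as in \cite[Prop.7.11]{HP16} and \cite[Lemma 3.2]{Hor18}. We have
$$
K_{S_i'}=\nu_i^*(K_M+S_i)-R_i-R_i',
$$
where $R_i'$ is contracted by $\nu_i$ and $R_i$ is the strict transform of the conductor. Thus
$R_i$ is effective, and its components are the curves that map onto a curve in $\Sing S_i$. Since
$a_i\cdot R_i'=0$, our hypothesis gives $K_{S_i'}\cdot a_i<0$. By Lemma \ref{lemsurface} the surface
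$S_i'$ is projective, and $a_i$ is a positive multiple of the general fibre $C_i\simeq\PP^1$ of a
fibration $p_i\colon S_i'\to B_i$. In particular a curve in $S_i'$ lies in a fibre of $p_i$ if and
only if it is $a_i$-trivial. In the equality of integers
$$
-2=K_{S_i'}\cdot C_i=K_M\cdot C_i+S_i\cdot C_i-R_i\cdot C_i
$$
the first two terms on the right are negative and $R_i\cdot C_i\geq0$. Therefore
\begin{equation}\label{eqminusone}
S_i\cdot C_i=-1,\qquad R_i\cdot C_i=0 .
\end{equation}

We claim that $\nu_i^{-1}(\Sing N)$ lies in finitely many fibres of $p_i$. Otherwise it contains a
curve that dominates $B_i$, and the image $\Gamma\subset S_i$ of this curve satisfies
$\alpha\cdot\Gamma>0$. By \eqref{eqminusone} we have $\Gamma\not\subset\Sing S_i$. So $\Gamma$ lies on
another component of $N$, which must be some $S_j$. Then $\alpha\cdot S_i\cdot S_j>0$, hence
$S_j\cdot C_i\geq1$ and $S_i\cdot C_j\geq1$. Now \eqref{eqneg} and \eqref{eqminusone} give
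$$
0>\sum_k e_k\,S_k\cdot C_i\geq e_j-e_i ,
$$
and by symmetry $0>e_i-e_j$. This contradiction proves the claim.

\smallskip
{\em Step 2. A continuous contraction of $N$.}
Let $p\colon S'\to B'$ be the disjoint union of the $p_i$, and $\nu\colon S'\to N$ the natural map.
Choose a finite set $\Sigma\subset B'$ such that $p^{-1}(\Sigma)$ contains $\nu^{-1}(\Sing N)$ and the
singular fibres of $p$. Let $F$ be the union of $\nu(p^{-1}(\Sigma))$ and the $\alpha$-trivial
components of $N$. Then $F$ is $\alpha$-trivial, $\nu^{-1}(F)=p^{-1}(\Sigma)$, and
$$
N\setminus F\simeq S'\setminus p^{-1}(\Sigma)\longrightarrow B'\setminus\Sigma
$$
is a $\PP^1$-bundle. By \eqref{eqminusone} the conormal bundle of $N\setminus F$ has degree one on
the fibres.

Take the disjoint union of $B'$ with one point for each connected component of $F$, and identify
each $s\in\Sigma$ with the point of the component containing $\nu(p^{-1}(s))$. We obtain a compact
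Hausdorff space $B$. Since $S'\sqcup F\to N$ is a quotient map, $p$ induces a continuous surjection
$f\colon N\to B$. Its fibres are the connected components of $F$ and the fibres of the
$\PP^1$-bundle. They are connected and $\alpha$-trivial, and every $\alpha$-trivial curve lies in one
of them.

Fix $b\in B$. Around the points of $B'$ lying over $b$, if there are any, choose disjoint coordinate
discs that contain no other point of $\Sigma$. Their images together with $b$ form an open set
$V\subset B$. The coordinates define a proper map $t\colon V\to\DD$ to the unit disc, with finite
fibres and $t^{-1}(0)=\{b\}$. Set
$$
W=f^{-1}(V),\qquad u=t\circ f\colon W\to\DD .
$$
The map $u$ is continuous and proper, and vanishes exactly on $f^{-1}(b)$. Outside $f^{-1}(b)$ it is
a holomorphic submersion whose fibres are finite unions of fibres of the $\PP^1$-bundle.

\smallskip
{\em Step 3. Extending powers of $u$.}
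Let $\sI\subset\sO_M$ be the ideal of the reduced space $N$. We show that
\emph{for every $j\geq1$, some positive power of $u$ lifts to a section
$u_j\in H^0(W,\sO_M/\sI^j)$.}

For $j=1$, let $n\colon\widetilde W\to W$ be the normalisation and $\sJ\subset\sO_W$ the ideal of the
compact set $f^{-1}(b)$. By Riemann's extension theorem $u$ is a section of $n_*\sO_{\widetilde W}$.
The coherent sheaf $n_*\sO_{\widetilde W}/\sO_W$ is supported in $f^{-1}(b)$, so
$\sJ^l\cdot n_*\sO_{\widetilde W}\subset\sO_W$ for some $l$. By the Nullstellensatz some power $u_1$ of
$u$ lies in $\sJ^l\cdot n_*\sO_{\widetilde W}$, and is thus holomorphic on $W$.

Suppose that $u_j$ lifts $u_1^m$ with $m\geq1$, and consider the exact sequence
$$
H^0(W,\sO_M/\sI^{j+1})\longrightarrow H^0(W,\sO_M/\sI^j)
\stackrel{\delta}{\longrightarrow}H^1(W,\sI^j/\sI^{j+1}).
$$
Since $u_1\colon W\to\DD$ is proper and $\DD$ is Stein, the last group is the space of sections of the
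coherent sheaf $R^1(u_1)_*(\sI^j/\sI^{j+1})$. This sheaf vanishes on $\DD\setminus\{0\}$, because
$H^1(\PP^1,\sO_{\PP^1}(j))=0$. Hence the group is annihilated by $u_1^q$ for some $q\geq1$.

If $v,v'$ are local lifts of $u_j$ to $\sO_M/\sI^{j+1}$, then $(v-v')^2=0$, and so
$v^{q+1}-v'^{\,q+1}=(q+1)\,v^q(v-v')$. In \v Cech cohomology this reads
$$
\delta(u_j^{q+1})=(q+1)\,u_1^{mq}\,\delta(u_j)=0 .
$$
Thus $u_j^{q+1}$ lifts to a section $u_{j+1}$.

\smallskip
{\em Step 4. Blowing down.}
The map $g=f\circ\pi\colon\Supp E\to B$ has connected $\pi^*\alpha$-trivial fibres. Fix $k\geq1$, and
choose $j$ such that $\sI^j\cdot\sO_{M'}\subset\sO_{M'}(-kE)$. The pull-back of $u_j$ is a proper
morphism from the open subspace $g^{-1}(V)$ of $kE$ to $\DD$. The connected components of its fibres
are the fibres of $g$, so the middle space of its Stein factorisation is $(V,g_*\sO_{kE})$. As $b$ was
arbitrary, $(B,g_*\sO_{kE})$ is a complex space, and $g$ underlies a morphism from $kE$ onto it.

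By Lemma \ref{lemample} the line bundle $\sO_{kE}(-E)$ is $g$-ample for every $k$. By Serre vanishing
we can choose $k$ such that $R^1g_*\sO_E(-mE)=0$ for all $m\geq k$. Set $A=kE$. For $j>0$ the sheaf
$\sO_A(-jA)$ is a successive extension of the sheaves $\sO_E(-mE)$ with $jk\leq m<(j+1)k$, so
$R^1g_*\sO_A(-jA)=0$. Theorem \ref{thmfujiki} gives a morphism $M'\to Z$ that extends $g$ and is an
isomorphism outside $\Supp E$. Its fibres are connected, so by Stein factorisation we may assume that
$Z$ is normal. It is constant on the fibres of $\pi$ and $\pi_*\sO_{M'}=\sO_M$, so it descends to a
morphism $\varphi\colon M\to Z$ with $\varphi|_N=f$.

Properties (a) and (b) follow from Step 2. Note that the curves in $\varphi(N)$ are the images of the
$B_i$, and that $B_i$ is dominated by a curve in the projective surface $S_i'$.

Finally, a smooth divisor that is a $\PP^1$-bundle with normal bundle of degree $-1$ on the fibres can
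be blown down along these fibres to a manifold \cite{Nak71,FN72}. Apply this to
$N\setminus F\subset M\setminus F$. The blow-down has the same fibres as $\varphi$, so by normality its
target is $Z\setminus\varphi(F)$. Thus $Z$ is smooth outside the finite set $\varphi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbig}]
Let $\rho\colon M\to X$ be a projective resolution that is an isomorphism over the smooth locus. Then
$M$ is K\"ahler and $\alpha_M=\rho^*\alpha$ is nef and big. We have $K_M=\alpha_M-\rho^*\omega+G$, where
the $\Q$-divisor $G$ lies over finitely many points of $X$, so that $G\cdot\alpha_M=0$. Let $S\subset M$
be a surface with $\alpha_M^2\cdot S=0$ that is not $\alpha_M$-trivial. Then $S$ is not
$\rho$-exceptional, so $(\rho^*\omega)^2\cdot S>0$, and (H1) gives
$$
K_M\cdot\alpha_M\cdot S=-\rho^*\omega\cdot\alpha_M\cdot S<0 .
$$
Let $\varphi\colon M\to Z$ be the morphism of Proposition \ref{propcontract}. The fibres of $\rho$ are
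connected, projective and $\alpha_M$-trivial. By (a) we thus have $\varphi=\psi\circ\rho$ for a
bimeromorphic morphism $\psi\colon X\to Z$ with $\alpha$-trivial fibres.

Lemma \ref{lemdescent} gives $\alpha=\psi^*\alpha_Z$ and $R^i\psi_*\sO_X=0$ for $i>0$. Since klt
singularities are rational \cite[Thm.5.22]{KM98}, we get $R^i\varphi_*\sO_M=0$ for $i>0$. So the isolated
singularities of $Z$ are rational. By (a) and (b) the class $\alpha_Z$ has positive degree on every curve
in $\varphi(N)$, hence it is K\"ahler by Lemma \ref{lemkaehler}.
\end{proof}

\section{Fibre type case}\label{secfibre}

Step 1 below follows \cite{HP15} and \cite{TZ18}. These papers then construct a Mori fibre space, whereas
we work directly on a smooth model of the base. A pull-back formula like the one in Step 2 is proved in any
dimension in \cite{Zha25}.

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Theorem \ref{thmbig} we may assume that $\alpha$ is not big. Suppose first that $H^0(X,\Omega_X^2)=0$.
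Then $X$ is projective, $\alpha$ is the class of a nef $\R$-divisor and $\alpha-K_X$ is ample. Such a
divisor is semiample by the projective basepoint-free theorem \cite[Thm.3.9.1]{BCHM10}. So we may assume
that $X$ carries a non-zero holomorphic two-form.

\smallskip
{\em Step 1. The rational quotient.}
Since $K_X+\omega$ is not big, $K_X$ is not pseudoeffective. By Brunella's theorem \cite{Bru06} the
threefold $X$ is then uniruled. Its rational quotient $X\dashrightarrow Y$ is almost holomorphic with
rationally connected general fibre \cite{Cam04}, and the two-form descends to a smooth model of $Y$. Thus we
can take for $Y$ a smooth K\"ahler surface with $K_Y$ effective, and the general fibre $C\simeq\PP^1$
satisfies $K_X\cdot C=-2$.

By flattening \cite{Hir75} we can blow up $Y$ so that every fibre of the graph over $Y$ is the support of an
effective one-cycle in $X$ homologous to $C$. Let $\mu\colon X'\to X$ be a sequence of blow-ups, with smooth
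centres disjoint from the general $C$, such that the induced map $f\colon X'\to Y$ is holomorphic.
Subtracting an exceptional $\R$-divisor from $\mu^*\omega$, we obtain a K\"ahler class $\beta$ with
$\mu_*\beta=\omega$ and $\beta\cdot C=\omega\cdot C=\alpha\cdot C+2$.

If $\beta'$ is a K\"ahler class on $X'$ such that $K_{X'}+\beta'$ is K\"ahler on the smooth fibres of $f$, then
$K_{X'/Y}+\beta'$ is pseudoeffective by P\u aun's theorem \cite[Thm.1.1]{Pau17}. We add $f^*K_Y$, push forward
and pass to the limit. This shows that
\begin{equation}\label{eqpaun}
K_X+\mu_*\beta'\ \text{ is pseudoeffective if $\beta'$ is K\"ahler and $\beta'\cdot C\geq2$.}
\end{equation}
If $\alpha\cdot C>0$, we can take $\beta'=(1-\varepsilon)\beta$ with $\varepsilon>0$ small. Then
$\alpha-\varepsilon\omega$ is pseudoeffective and $\alpha$ is big, which we excluded. So $\alpha\cdot C=0$ and
$\beta\cdot C=\omega\cdot C=2$. Set $\alpha'=\mu^*\alpha$. Since $\alpha$ is nef, our choice of $Y$ implies that
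every fibre of $f$ is $\alpha'$-trivial.

\smallskip
{\em Step 2. The class $\alpha'$ comes from a nef and big class on $Y$.}
Let $X^\circ\to Y^\circ$ be the $\PP^1$-bundle formed by the smooth fibres of $f$. By the Leray--Hirsch theorem
$\alpha'|_{X^\circ}$ is the pull-back of a class in $H^2(Y^\circ,\R)$. By the projection formula this class is
the restriction of $\alpha_Y=\frac12f_*(\alpha'\cdot\beta)\in H^{1,1}(Y,\R)$. The kernel of
$H^2(X',\R)\to H^2(X^\circ,\R)$ is spanned by the divisors in $X'\setminus X^\circ$, so
$$
\alpha'=f^*\alpha_Y+D
$$
for an $\R$-divisor $D$ that does not dominate $Y$. The fibres of $f$ are $D$-trivial.

We modify $\alpha_Y$ by a combination of curves, and $D$ accordingly, so that for every curve
$\Gamma\subset Y$ the prime divisors mapping onto $\Gamma$ have non-negative coefficients in $D$, one of which is
zero. Then all of them are zero. Otherwise the connected fibre over a general point of $\Gamma$ would have a
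component that meets $\Supp D$ without being contained in it, and $D$ would be positive on this component.

Thus $D$ is supported in finitely many fibres. If $\eta$ is a K\"ahler class on $Y$, we obtain
$$
D^2\cdot\beta=0,\qquad D\cdot f^*\eta\cdot\beta=0,\qquad (f^*\eta)^2\cdot\beta>0 .
$$
By the Hodge index theorem for $\beta$ the class of $D$ is zero, that is $\alpha'=f^*\alpha_Y$.

If $x$ is a curve or a K\"ahler class on $Y$, then $2\,\alpha_Y\cdot x=\alpha'\cdot f^*x\cdot\beta\geq0$. So
$\alpha_Y$ is nef \cite{DP04}. It is not zero, since otherwise $X$ would be Fano and have no holomorphic
two-form. By \eqref{eqpaun} for $\beta'=\beta-\varepsilon f^*\eta$, the class
$\alpha-\varepsilon\mu_*f^*\eta$ is pseudoeffective for small $\varepsilon>0$. Intersecting it with
$\alpha\cdot\omega$ gives
$$
2\,\alpha_Y^2=\alpha^2\cdot\omega\geq\varepsilon\,f^*\eta\cdot\alpha'\cdot\mu^*\omega
=2\varepsilon\,\eta\cdot\alpha_Y>0 .
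$$
Hence $\alpha_Y$ is big.

\smallskip
{\em Step 3. Contracting on the base.}
By (H2) and Grauert's criterion \cite{Gra62} there is a bimeromorphic morphism $\varphi\colon Y\to Z$ onto a
normal surface that contracts exactly the $\alpha_Y$-trivial curves. The fibres of $\mu$ are connected and
projective, and their curves are $\alpha'$-trivial, hence contracted by $\varphi\circ f$. So
$\varphi\circ f=\psi\circ\mu$ for a morphism $\psi\colon X\to Z$. Its fibres $\mu(f^{-1}(\varphi^{-1}(z)))$ are
connected and $\alpha$-trivial, and Lemma \ref{lemdescent} gives $\alpha=\psi^*\alpha_Z$. Since $f^*$ is
injective, we have $\varphi^*\alpha_Z=\alpha_Y$. Lemma \ref{lemkaehler}, applied with the finite set
$B=\varphi(\Null(\alpha_Y))$, shows that $\alpha_Z$ is K\"ahler.
\end{proof}

\end{document}
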